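# Rational angles between lines in space, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya, Kolpakov, Poonen and Rubinstein used extensive machine computation to classify the sets of lines in $\mathbb R^3$ whose pairwise angles are rational multiples of $\pi$. We find by hand the nondegenerate solutions of their $105$-term equation. This gives the two families and $59$ sporadic examples of rational tetrahedra, and every maximal configuration containing four lines in general position. The other configurations correspond to concurrent diagonals of regular polygons, which Poonen and Rubinstein classified in 1998. We do not recount those with four, five or six lines.

## 1. Introduction

### 1.1. Rational-angle line configurations

All lines pass through $0\in\mathbb R^3$, and numerical angles without $\pi$ are in degrees. An angle is *rational* if it lies in $\mathbb Q\pi$. A *configuration* is a set of lines with rational pairwise angles, taken up to $O(3)$. It is a *near-pencil* if all its lines but at most one are coplanar.

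Let $\mu$ be the group of roots of unity. For $p$ in the open unit disc, let $\mathcal N_p$ consist of the line through $(p,\sqrt{1-|p|^2})\in\mathbb C\times\mathbb R$ and the horizontal lines perpendicular to the chords through $p$ with endpoints in $\mu$. Thus $\mathcal N_0$ is the perpendicular configuration of [KKPR].

**Theorem 1.1.**

(a) *The maximal configurations that are not near-pencils are as follows.*

| lines | maximal configurations |
|---|---|
| 15 | the root system $\mathrm H_3$ |
| 9 | the root system $\mathrm B_3$ |
| 6 | 2, and a one-parameter family |
| 5 | 10, and a one-parameter family |
| 4 | 30 |

(b) *The near-pencils are the subsets of the $\mathcal N_p$. For $p\ne0$ they have at most $8$ lines and form finitely many families and sporadic examples. Five maximal ones have $8$ lines, and none has $7$.*

*Hence a configuration not contained in $\mathcal N_0$ has at most $15$ lines.*

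Section 7 describes the configurations in (a) explicitly.

**Remark 1.2.** Theorem 1.1 falls short of [KKPR, Theorem 1.2] in one respect. The rows $n=4,5,6$ of their Table 1 also count the maximal near-pencils. We identify these with concurrences classified in [PR], but we do not count them. The printed count for $n=5$ needs rechecking: one of its $29$ matrices [KKPR, §11.2], the one with denominator $18$, violates the triangle inequality.

### 1.2. Tetrahedra

A *regular quadruple* is a configuration of four lines, no three coplanar. Taking normals to faces identifies regular quadruples with similarity classes of tetrahedra having rational dihedral angles.

**Theorem 1.3.** *Choose a row $(\sigma;\delta)$ of Table 1, permute $\delta$ in any way, and put*
$$(\alpha_{12},\alpha_{34},\alpha_{13},\alpha_{24},\alpha_{14},\alpha_{23})=\tfrac12(\sigma_1-\delta_1,\sigma_1+\delta_1,\sigma_2-\delta_2,\sigma_2+\delta_2,\sigma_3-\delta_3,\sigma_3+\delta_3).$$
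*There are unit vectors at angles $\theta_{ij}=180-\alpha_{ij}$, and they span a regular quadruple. Every regular quadruple arises so. Row $0$ gives two families, and the other rows give $59$ quadruples.*

This is the list in [KKPR, Theorem 1.8], with $\alpha_{ij}$ read as the angle between faces $i$ and $j$.

### 1.3. Strategy of proof

From [KKPR] we take the $D_6$ symmetry of the Gram determinant and the idea, which builds on [DZ], of reducing modulo $2$. We write their equation as
$$H=b^2-d+2,$$
where $b$ and $d$ are sums of six cosines and $H$ is a half-spin character. Then:

1. The number $b$ is an algebraic integer. This sharpens the congruence of [KKPR] and divides the six variables into blocks.
2. The second congruence $H\equiv b^2+d\pmod 2$, with Galois conjugation, forces two cosines to agree up to sign.
3. The equation is then linear or quadratic in one cosine. Most solutions come from vanishing sums of four cosines.
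4. Outside $\mathrm B_3$ and $\mathrm H_3$, a regular quadruple has only three candidates for a fifth line.

This replaces the torsion-closure algorithm, the search over denominators up to $420$, and the search through $84696$ families. What remains of the computation is one comparison of short lists and Tables 2 and 3, which need only a pocket calculator.

We quote two classifications: Włodarski's theorem and, for Theorem 1.1(b) only, the computer-assisted results of [PR]. That the coplanar case leads to the equation of [PR] was noticed in [KKPR]. Lemma 2.2(b) is a form of the discriminant identity behind the Cho–Kim volume formula (see [R]). Section 3 uses the method of [CJ], [PR] and [KKPR], and averaging over conjugates is familiar from [C].

## 2. The Gram determinant

Write $[z]=z+\bar z$ and $\zeta_n=e^{2\pi i/n}$, and put $\omega=\zeta_3$, $\xi=\zeta_5$, $\zeta=\zeta_7$. Congruences are modulo $2$ in the algebraic integers. Let $M$ denote the mean over Galois conjugates. For $z\in\mu$ of order $n$, the value $M[z]$ is $2$ if $n=1$, is $1$ if $n=6$, and is at most $\frac12$ otherwise. It is $0$ if $4\mid n$.

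For $x\in\mathbb R^r$ put
$$y_j=e^{ix_j},\qquad U_j=[y_j],\qquad b=\sum\cos x_j,\qquad d=\sum\cos2x_j .$$
The *weights* of $x$ are the numbers $\exp(\frac i2\sum\pm x_j)$ with an even number of minus signs. The other sign choices give the *odd weights*. The sum of the weights is
$$H=\tfrac12(C+S),\qquad C=\prod2\cos\tfrac{x_j}2,\qquad S=\prod2i\sin\tfrac{x_j}2 .$$
For $r=6$ put $F=H-b^2+d-2$. A *solution* is an $x\in(\mathbb Q\pi)^6$ with $F=0$. It is *degenerate* if $1$ is a weight.

**Lemma 2.1.** *If unit vectors at angles $\theta_{ij}$ span a regular quadruple, then*
$$x=(\theta_{12}+\theta_{34},\ \theta_{12}-\theta_{34},\ \theta_{13}+\theta_{24},\ \theta_{13}-\theta_{24},\ \theta_{23}+\theta_{14},\ \theta_{23}-\theta_{14})$$
*is a nondegenerate solution.*

*Proof.* The weights are $e^{i(\pm\theta_{ij}\pm\theta_{ik}\pm\theta_{jk})}$, and one of them equals $1$ only if three vectors are coplanar. With $c_{ij}=2\cos\theta_{ij}$ we have $H=\sum c_{ij}c_{ik}c_{jk}$, $c_{12}c_{34}=U_1+U_2$ and $c_{12}^2+c_{34}^2=4+U_1U_2$. Expanding gives $\det(c_{ij})=4F$. ∎

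The multiset $U$ determines $C$ and $S$ up to sign, and $U,C,S$ together determine the weights. For a solution with $H\neq0$, $U$ determines $C+S$ and $C^2-S^2$, hence $C$ and $S$. Adding $(\pi,\pi,\pi,\pi,\pi,-\pi)$ to $x$ preserves $F$ and the weights, negates $U$, and swaps $C$ and $S$. We use this symmetry and Galois conjugation freely.

**Lemma 2.2.** *Let $x$ be a solution.*

(a) *$b$ and $d$ are algebraic integers. Thus $\sum U_j\equiv0$ and $H\equiv b^2+d$.*

(b) *If $x=(x',-x'')$ with $x',x''$ triples, then $|H'-H''|=|b'-b''|$. Moreover $x$ is degenerate exactly when $x'$ and $x''$ share a weight.*

(c) *$x$ is degenerate if it is* balanced*, meaning that $U$ splits into two triples with equal sums.*

(d) *$x$ is degenerate if $H\ne0$ and it has a* certificate*: signs with $\sum\pm x_j\in2\pi\mathbb Z$ and $\sum\pm\sin x_j=0$.*

*Proof.* Let $e=\sum_{j<k}U_jU_k$. Then $d=2b^2-6-e$, so $b^2=e+8-H$. This proves (a).

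A triple satisfies $|H'|^2=1+2b'^2-d'$, and $H=[H'\overline{H''}]$. So $F=(b'-b'')^2-|H'-H''|^2$. The weights of $x$ are the quotients of weights of $x'$ and $x''$, and their inverses. This proves (b). Part (c) follows, because the weights of $x'$ are the roots of $t^4-H't^3+2b't^2-\overline{H'}t+1$.

For any $x\in\mathbb R^6$ with $\sum x_j\in4\pi\mathbb Z$ we have $H=2+\sum_{j<k}[y_jy_k]$, and so
$$F=-\Big(\sum\sin x_j\Big)^2. \tag{1}$$
Thus a certificate gives a degenerate solution with the same $U$, which proves (d). ∎

**Theorem 2.3** (Włodarski [W]; see also [CJ]). *Suppose the cosines of four rational angles sum to $0$. Up to order, replacing an angle by one with the same cosine, and adding $180$ to all four, the angles are one of:*

- (I) $(a,180-a,a',180-a')$;
- (II) $(90,a,a+120,a-120)$;
- (III) $(90,60,72,144)$, $(0,120,72,144)$, $(120,36,48,168)$, $(120,108,24,96)$, $(60,\frac{360}7,\frac{720}7,\frac{1080}7)$.

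## 3. Cosine relations modulo 2

**Lemma 3.1.** *Let $p$ be prime and $m$ even, and suppose a sum of elements of $\mu_{pm}$ is $\equiv0$. If $p\mid m$, the terms in each coset of $\mu_m$ have sum $\equiv0$. If $p\nmid m$ and the sum is $\sum_{k=0}^{p-1}f_k\zeta_p^k$ with $f_k\in\mathbb Z[\mu_m]$, then all the $f_k$ are congruent.*

*Proof.* In the first case, coset representatives form a basis of $\mathbb Z[\mu_{pm}]$ over $\mathbb Z[\mu_m]$. In the second, $\mathbb Z[\mu_{pm}]=\mathbb Z[\mu_m][T]/(1+\dots+T^{p-1})$. ∎

**Corollary 3.2.** *Suppose $\sum a_kz^k\equiv0$, with $z\in\mu$, $a_k\in\mathbb Z[\mu_m]$ and $m$ even. Let the prime $p$ divide the order of $z$ in $\mu/\mu_m$. If $p\mid m$, or if the exponents miss a class modulo $p$, then the terms in each class have sum $\equiv0$.*

Let $\Omega_p=\{\zeta_p^k:1\le k<p/2\}$. To *split* $\eta$ is to replace it by $\omega\eta,\bar\omega\eta$. A *block* is one of the following:

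- a *singleton* $\{1\}$ or $\{i\}$, or a *pair* $\{y,y\}$;
- a *movable* block $y\mu_3$, $y\mu_5$ or $y\{\omega,\bar\omega,\xi,\xi^2,\xi^3,\xi^4\}$;
- a *rigid* block, either *straight* as listed below, or *twisted*, that is, multiplied by $i$.

Write $R(q,p)=\Omega_q\cup\Omega_p$, and mark each split element with a dash. The straight rigid blocks are:

| length | blocks |
|---|---|
| 3 | $R(3,5)$ |
| 4 | $R(3,5')$, $R(3,7)$ |
| 5 | $R(3,7')$, $R(5,7)$ |
| 6 | $R(3,7'')$, $R(5',7)$, $R(5,7')$, $R(3,11)$ |

Up to conjugation, the split elements are $\xi$, or $\zeta$, or $\zeta$ and $\zeta^2$.

**Proposition 3.3.** *If $y_1,\dots,y_r\in\mu$, $r\le6$ and $\sum[y_j]\equiv0$, then after replacing each $y_j$ by some $\pm y_j^{\pm1}$ the family is a disjoint union of blocks.*

*Proof.* Discard singletons and pairs. The $y_j^{\pm1}$ are then distinct in $\mu/\{\pm1\}$. Call a subset with sum $\equiv0$ a *relation*. Let $\Gamma$ be the group of roots of unity of odd squarefree order. By Lemma 3.1, our relation meets each coset of $\Gamma$ in a relation. For a relation in $\Gamma$, let $p$ be the largest prime involved, and regard the $f_k$ as sets.

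First, a relation with at most six elements in one coset is a union of movable blocks. Indeed, translate it into $\Gamma$. By induction we may assume $f_k\not\equiv0$, so $p\le5$. If $p=3$ we get $\mu_3$. If $p=5$, there is an $\eta\in\mu_3$ such that each $f_k$ is $\{\eta\}$ or $\mu_3\setminus\{\eta\}$, the latter at most once.

This handles the cosets moved by inversion, leaving $\Gamma$ and $i\Gamma$. So consider an inversion-stable relation in $\Gamma\setminus\{1\}$. If $f_k\equiv0$, use the last paragraph for $k\ne0$ and induction for $f_0$. Otherwise every $f_k$ is nonempty and $|f_0|\ge2$, so $p\in\{5,7,11\}$.

If $p=5$, then $f_0=\{\omega,\bar\omega\}$. If $p\ge7$, some $f_k$ is a single element $\eta$, and $f_k\equiv f_{-k}$ forces $\eta=1$. In both cases all $f_k\equiv1$. For $k\ne0$ we have $|f_k|\le3$, so $f_k$ is $\{1\}$ or $\{\omega,\bar\omega\}$.

Finally, the relation $f_0\cup\{1\}$ is $\mu_3$ unless $p=7$. For $p=7$ it lies in $\mu_{15}$ and has at most seven elements. Lemma 3.1 at the prime $5$ shows that it is $\mu_3$, or $\mu_5$ with at most one inverse pair split. This yields the rigid blocks and $R(3,5'')$, which is the movable block $\omega\mu_5$. ∎

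The twisted blocks are absent from [KKPR, Theorem 6.10]. By Lemma 2.2(a), this does not affect the use made of that theorem there.

By Proposition 3.3, no nonempty proper part of a rigid block has $\sum U_j\equiv0$. Also $\sum_{\Omega_p}[\eta]=-1$ and $[\omega\eta]+[\bar\omega\eta]=-[\eta]$. So movable and straight blocks have an *exact relation* $\sum\pm\cos x_j=0$, and twisted blocks satisfy $\sum\pm\sin x_j=0$.

**Lemma 3.4.** *Take a movable or straight rigid block and negate the $y_j$ for $j\in J$. Then $b^2+d\equiv\sum_JU_j^2$.*

*Proof.* Negating $y_j$ changes $b$ by $\pm U_j$ and fixes $d$, so assume $J=\emptyset$. The automorphism $\phi:\eta\mapsto\eta^2$ of $\mathbb Z[\Gamma]$ satisfies $\phi\gamma\equiv\gamma^2$. A straight block has $d=\phi b$. A movable block $\{y\eta_j\}$ has $b=[y\gamma]$ and $d=[y^2\phi\gamma]$, where $\gamma=\frac12\sum\eta_j$. ∎

Modulo $2$, the quantity $b^2+d$ is additive over blocks.

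We also record the triples. With signs restored, $y\mu_3$ has two forms:

| | $y_j$ | weights | $H$ | $b$ |
|---|---|---|---|---|
| $T_0$ | $w^2,\omega w^2,\bar\omega w^2$ | $w^3,\bar w,\omega\bar w,\bar\omega\bar w$ | $w^3$ | $0$ |
| $T_1$ | $w^2,-\omega w^2,-\bar\omega w^2$ | $w^3,\bar w,-\omega\bar w,-\bar\omega\bar w$ | $w^3+2\bar w$ | $[w^2]$ |

For $T_0$, $T_1$ and twisted $R(3,5)$, an even number of sign changes makes $\sum\sin x_j=0$. The weight $\rho=\exp(\frac i2\sum x_j)$ then satisfies
$$H=\rho+b\bar\rho. \tag{2}$$
For $R(3,5)$, $d=-1$ if it is straight and $d=1$ if it is twisted. The odd-order parts of its weights sum to $(1\pm\sqrt{-15})/2$. Hence
$$\text{at each prime above 2, exactly one of }H,\bar H\text{ is a unit.} \tag{3}$$

## 4. Solutions without a pair

**Proposition 4.1.** *A nondegenerate solution has $U_j=\pm U_k$ for some $j\ne k$.*

*Proof.* Suppose not. We first show $H\ne0$. If some $U_j=\pm2$, exactly one of $C,S$ vanishes. Otherwise $H=0$ would give $M(d)\ge2$. But $y\mu_3$ and $y\mu_5$ contribute $0$ to $d$, the singleton $i$ contributes $-1$, and the long movable block contributes $-[y^2]<2$. A rigid block contributes at most $1$ to $M(d)$. Two rigid blocks must be one straight and one twisted, and together they contribute $0$.

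Consequently:

(P) *If all $y_j\in\mu_4\Gamma$, an even number of them have order divisible by $4$.*

Otherwise the automorphism that negates $\zeta_8$ and fixes $\mu_4\Gamma$ would negate $H$ and fix $b$ and $d$.

**Case 1: two triples.** We use Lemma 2.2(b). Two rigid triples are excluded by (P), and two of type $T_0$ are balanced.

Suppose $x''$ has type $T_0$. Then its weight $H''$ lies on the circle with centre $H'$ and radius $|b'|$. For straight $R(3,5)$ we have $|H'|^2=2+2b'^2\ge(1+|b'|)^2$. So this circle is tangent to the unit circle, and $H''^2=H'/\overline{H'}$, contrary to (3).

In the other cases (2) shows that the circles meet at $\rho$, so $H''$ is the other intersection $\bar\rho H'/\overline{H'}$. For twisted $R(3,5)$ this contradicts (3). For $T_1$ it says $wH''=(2+w^4)/(2+\bar w^4)$. All conjugates of this root of unity have argument in $[-60,60]$. So it is $1$ or $-\omega^{\pm1}$, and $H''$ is a common weight.

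Suppose both triples have type $T_1$, with parameters $w,z$. Put $Q=[w/z]$. Expansion gives
$$F=(2-Q)\big([w^2z^2]Q-Q^2-1\big).$$
So either $w=z$, or $w^2z^2=Q=\pm1$ and $w^3=-\omega^{\pm1}\bar z$. Both are degenerate.

Finally take $T_1$ and $R(3,5)$. Then $[w^4]+[w^3\overline{H''}]$ is congruent to an element of $\mathbb Z[\mu_{120}]$. Apply Corollary 3.2 with $m=120$. For $p\ne2,7$ the term $w^4$ is alone in its class. For $p=7$ we get $w^7\equiv H''$, and for $p=2$ we get $w^6\overline{H''}\equiv H''$, both contrary to (3). So $w^2\in\mu_{60}$, and either there is a pair or (P) fails.

In the next two cases, let $E_k$ be the elementary symmetric functions of the $y_j$. For a suitable $\rho$ with $\rho^2=E_6$, $H$ equals $\bar\rho\sum E_k$, summed over all even $k$ or all odd $k$.

**Case 2: $y\mu_5$ and a singleton.** We may assume $U_6\in\{0,2\}$ and that the set $J$ of negated terms is $\emptyset$, $\{y\}$ or $\{y\xi,y\bar\xi\}$. Inverting $y_6$ if necessary, we take $k$ even. Then $H\equiv[\rho]$, and $\rho^2=\pm y^5y_6$.

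If $J=\emptyset$, then $H=[\rho]$ exactly. The equation reads $[\rho]=3$ or $[\rho]=2$, which is impossible or degenerate.

Let $U_6=0$. If $|J|=2$, then $x$ is balanced. If $|J|=1$, Lemma 3.4 gives $[\rho]+[y^2]+[\omega]\equiv0$. By Proposition 3.3, either $\rho$ and $y^2$ both have order $5$ or $10$, or exactly one has order divisible by $3$. Both contradict $\rho^8=y^{20}$.

Let $U_6=2$ and $|J|=2$, and write $y=z^2$. Then $[z^5]\equiv[\xi^2][z^4]$. Apply Corollary 3.2 with $m=20$. For $p\ge5$ the term $z^4$ is alone. For $p=3$ we get $z^9\equiv[\xi^2]$, which is impossible. For $p=2$ we get $[z^5]\equiv0$, so $z^{20}=1$. Thus $y\in\mu_{10}$, and there is a pair.

Let $U_6=2$ and $|J|=1$. With $X^2=2-[y]$ we find $H=X(X^4-3X^2+1)$, $b=X^2-1$ and $d=1$. So
$$F=(X-2)(X+1)(X^3-X+1).$$
The cubic is irreducible and not totally real, and $X=2$ gives a pair. If $X=-1$, then $y^3=-1$, and inverting the negated term gives a certificate.

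**Case 3: the long movable block.** Here $\rho=\lambda y^3$ with $\lambda^2=(-1)^{|J|}$, and $E_k/y^k\equiv1,0,1,1,1,0,1$ for $k=0,\dots,6$. By Lemma 3.4, for some $a\in\mathbb Z[\mu_{15}]$,
$$[ay^2]\equiv\lambda([y^3]+[y])\quad(k\text{ even}),\qquad\text{or}\qquad[ay^2]\equiv\lambda\quad(k\text{ odd}).$$
If $y\in\mu_{60}$, there is a pair or we are in Case 2. So assume $y\notin\mu_{60}$, and use Corollary 3.2 with $m=60$.

In the first congruence, $p\ge5$ isolates $y$, and $p=3$ gives $[y^3]\equiv0$. Both are impossible. For $p=2$, the conjugation $y\mapsto-y$ shows $H=0$.

The second congruence, viewed in the variable $y^2$, forces $y^2\in\mu_{60}$. So $y^2\in i\mu_{30}$, and hence $\lambda=\pm i$. The exact relation then has an odd number of minus signs. As $x$ is not balanced, we may write it as $y_1=y_2+\dots+y_6$. Then $b=[y_1]$ and $H=2[\bar\rho y_1]+\bar\rho E_3$. Since $M(b^2)=2$ and $M(d)=M(\bar\rho E_3)=0$, the weight $\bar\rho y_1$ equals $1$.

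**Case 4: a rigid block of length at least $4$.** By (P), length $4$ is impossible. A block of length $5$ comes with $U_6=2$ if straight, and with $U_6=0$ if twisted.

Let $\eta_j$ be the odd-order part of $y_j$. Modulo $1+i$, $H$ is the sum of the odd-order parts of the weights. For a given block this sum has two possible values, which we call *chiralities*. Their sum is $G=\prod[\eta_j^{1/2}]$, with square roots in $\Gamma$. It is $\equiv0$ if there is a singleton, and a unit otherwise.

Suppose two solutions have the same block, and their $U_j$ differ in sign exactly for $j\in K$. By Lemma 2.2(a),
$$\sum_KU_j^2\equiv0\ \text{ for equal chiralities},\qquad \sum_KU_j^2\equiv G\ \text{ otherwise}. \tag{4}$$
An automorphism permuting the sets $\{\eta_j^{\pm1}\}$ changes the chirality when it makes an odd number of inversions. Each automorphism below fixes the roots of unity of order prime to the one named. Put $g=[\zeta]$. Then $[\zeta^2]\equiv g^2$, $[\zeta^3]\equiv g^4$, $g^7\equiv1$, and $[\omega\zeta][\bar\omega\zeta]\equiv g^2+1\equiv g^3$.

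- *Twisted $R(5,7)$, $R(5,7')$, $R(3,7')$.* Apply $\xi\mapsto\bar\xi$ to the first two and $\omega\mapsto\bar\omega$ to the third. Then $K$ is a nonempty proper part of the block, yet (4) gives $\sum_KU_j^2\equiv0$.

- *Twisted $R(3,7'')$, $R(5',7)$.* The maps $\omega\mapsto\bar\omega$ and $\zeta\mapsto\bar\zeta$, respectively, change the chirality. So by (4) there is at most one $U$, up to sign and conjugation. It has the certificate $y=i(\omega,\omega\zeta,\omega\bar\zeta,\omega\zeta^2,\bar\omega\zeta^2,-\zeta^3)$, respectively $y=i(\zeta,\zeta^2,\zeta^4,\omega\xi,\bar\omega\xi,-\bar\xi^2)$.

- *Straight $R(5',7)$, $R(5,7')$, $R(3,7'')$.* The maps $\zeta\mapsto\bar\zeta$, $\xi\mapsto\xi^2$, $\omega\mapsto\bar\omega$, respectively, change the chirality. By (4), $G$ lies modulo $2$ in $\{0\}$, $\{0,1\}$, $\{0,g^2,g^4,g+1\}$, respectively. In fact $G$ is a unit, $G\equiv g$, and $G\equiv g^2+1$.

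- *Straight $R(5,7)$.* Here $H\equiv1$, so $J=\Omega_5$ or $\Omega_7$ by Lemma 3.4. Then $H^2=5$ or $7$, although $b$ and $d$ are rational.

- *Straight $R(3,7')$.* Here $H\equiv g$, so $J$ is $\{\zeta^3\}$ or its complement. Then $H$ lies in $i\,\mathbb Q(\zeta)$ or $\sqrt{-3}\,\mathbb Q(\zeta)$, although $b,d\in\mathbb Q(\zeta)$.

- *$R(3,11)$.* Two weights have odd-order part of order $3$, and thirty of order $33$. So $M(H)\le\frac52$. But $M(b^2-d+2)$ is at least $3$ in the straight case and equals $\frac92$ in the twisted case. ∎

## 5. Solutions with a pair

**Proposition 5.1.** *For a nondegenerate solution, $\pm U=\{2\cos\sigma_k,2\cos\delta_k\}$ for some row of Table 1.*

*Proof.* By Proposition 4.1 we may assume $U_6=\pm U_5$. Primes now refer to $x'=(x_1,\dots,x_4)$, which is again a union of blocks.

For an *opposite* pair, take $x_5,x_6=\theta\pm90$ and $Z=2\cos\theta$, so that $Z^2=4-U_5^2$. Then $H=ZH'$, and the equation is
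$$Z^2-H'Z+b'^2-d'=0. \tag{5}$$
For an *equal* pair, put $W=U_5$. Then
$$4F=(2+W)F_++(2-W)F_-,\qquad F_+=2C'+d'-(b'+2)^2,\quad F_-=2S'+d'-(b'-2)^2. \tag{6}$$
In each step we omit what earlier steps have covered.

**Step 1: $U_5=U_6=\pm2$.** Take $W=2$. Then $F=F_+=4\prod(\cos\frac{x_1}2\pm\cos\frac{x_2}2\pm\cos\frac{x_3}2\pm\cos\frac{x_4}2)$, with an even number of minus signs. In Theorem 2.3, type I is balanced. Type II gives row 0, whose endpoint $a=60$ is balanced. Type III gives rows 8, 4, 3, 5, 6.

**Step 2: three pairs.** If an even number of the pairs are opposite, $x$ is balanced.

For three opposite pairs, $F=4-\sum Z_k^2+H$, where we may take $H=Z_1Z_2Z_3$ or $H=0$. In the first case $F=0$ means $\theta_1\pm\theta_2\pm\theta_3\in2\pi\mathbb Z$, which is degenerate. Otherwise no $Z_k$ vanishes, and $\cos2x_1+\cos2x_3+\cos2x_5=1$. Theorem 2.3 gives rows 2 and 15.

For one opposite pair and $U'=(A,A,B,B)$, we may take $H'=4+AB$ or $H'=2(A+B)$. In the first case (5) is $(Z-2)(Z-2-AB)=0$. The root $Z=2$ is balanced. The other root gives a four-cosine relation containing $\cos0$, and Theorem 2.3 yields rows 1, 11, 12, 16.

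In the second case (5) gives $Z^2\equiv0$, so $Z^2\in\{0,2,4\}$. The value $4$ is balanced, and $Z=0$ also solves the first equation. So take $Z=\sqrt2$. Then
$$ZA+ZB-AB=3,\qquad A,B\ne Z,\qquad A\neq-B.$$
Here $M(ZA)\le\frac12$ unless $A\in\{2\cos15,2\cos105\}$, and likewise for $B$. The exception has the certificate $(105,105,-15,-15,-45,-135)$. Otherwise $M(-AB)\ge2$. This forces $AB=-2$, and so $\sqrt2(A+B)=1$, which is impossible.

**Step 3: two pairs and the values $0,2$.** For two equal pairs, $H$ is divisible by $\sqrt2$ while $b^2+d\equiv1$.

For two opposite pairs, (5) is $Z_1^2-\sqrt2Z_1Z_2+Z_2^2=1$. All conjugates of the $Z_k$ then lie in $[-\sqrt2,\sqrt2]$, so $\{Z_1^2,Z_2^2\}=\{1,2\}$. A certificate is $(30,150,45,-135,-90,0)$.

For one pair of each kind, (5) is $(2+W)(\sqrt2Z-2)=Z^2-1$. Squaring gives $[e^{4i\theta}]\equiv1$, so $Z^2\in\{1,3,2\pm\sqrt3\}$. Since $2+W$ is totally positive, up to conjugation $\sqrt2Z=1+\sqrt3$ and $W=\sqrt3$. A certificate is $(30,30,105,-75,-90,0)$.

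From now on $x'$ is $R(3,5')$, or $R(3,7)$, or a triple with $U_4\in\{0,2\}$. For straight $R(3,5)$ with $U_4=2$, we have $d'=0$, and $(b',H'^2)$ is one of
$$(0,1),\ \ (1,3),\ \ (1,5),\ \ (2,15),\ \ \big(\tfrac{1\pm\sqrt5}2,\,5\pm2\sqrt5\big),\ \ \big(\tfrac{3\pm\sqrt5}2,\,15\pm6\sqrt5\big). \tag{7}$$

**Step 4: an opposite pair.** Suppose an even number of sign changes makes the four sines sum to $0$, and let $\rho$ be the corresponding weight of $x'$. By (1), $[\rho]$ is a degenerate root of (5). Hence
$$Z=H'-[\rho]. \tag{8}$$

First let $U_4=2$. When (2) applies to the triple, (8) reads $Z=(b'-1)[\rho]$.

- For $T_0$ we get $Z=0$, which is Step 1.
- For $T_1$ we get $Z=[w]+[w^3]$. In Theorem 2.3, types I and II give $Z=0$, or $Z=[\rho]$, or three pairs. Type III gives $w$ of order $5$ or $10$, hence rows 9 and 10.
- For twisted $R(3,5)$ all sign patterns are conjugate, so take $U_1,U_2,U_3>0$. Then $b'>3$ and $|H'|>5$, so $|Z|=(1-1/b')|H'|>2$.
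- For straight $R(3,5)$, the cases (7) give discriminants $1,-1,1,-1,-1,1$ in (5). The first gives row 7, and the third gives rows 13 and 14. The last has a conjugate with both roots outside $[-2,2]$.

If $U_4=0$ and the triple has an exact relation, $x$ is balanced. Three types of $x'$ remain: twisted $R(3,5)$ with $U_4=0$, $R(3,5')$, and $R(3,7)$. Up to inversion and conjugation, the odd-order parts $\eta_k$ of their weights, and also of their odd weights, are respectively
$$\zeta_{15}^{1,2,4,8},\qquad\zeta_{15}^{1,2,3,5},\qquad\zeta_{21}^{1,4,16,7}. \tag{9}$$

Expansion shows that the discriminant of (5) is $\prod[\nu_k]$, over the four odd weights containing $+x_1/2$. It must be totally nonnegative. The $2$-power parts of the $\nu_k$ are all real or all $\pm i$, and $\prod\nu_k=y_1^2$.

If they are real, the discriminant is $\prod[\eta_k]$ for straight $x'$ and $-\prod[\eta_k]$ for twisted $x'$. The product $\prod[\eta_k]$ is positive for the first set in (9) and negative for the other two. If they are $\pm i$, the discriminant is $\pm\prod(\eta_k-\bar\eta_k)$. For the last two sets this changes sign under $\eta\mapsto\eta^2$.

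So $x'$ is twisted. Its weights have real $2$-power parts in the first type, and $2$-power parts $\pm i$ in the other two. The sines vanish in sum through $[1]+[\omega]+[\xi]+[\xi^2]=0$ in the first type, and through a relation with one minus sign in the others. So the associated $\rho$ is a weight rather than an odd weight, and (8) applies.

Thus $Z$ is a sum of three terms $[\nu]$, with $\nu$ a weight. Theorem 2.3 forbids this. Types I and II are excluded by (9). Type III has neither three angles of order $15$ or $30$, nor three of order divisible by $4$.

**Step 5: an equal pair, with $|W|<2$.**

*$T_0$ with $U_4=2$.* Here $F_-=0$ and $F_+=4[w^3]-8$, so the weight $w^3$ equals $1$.

*$T_0$ with $U_4=0$.* The equation is $H=5$. But $H$ is a sum of four terms $[\nu]$ with $\nu$ a weight, so $M(H)\le4$.

*$T_1$ with $U_4=0$.* This is balanced.

*$T_1$ with $U_4=2$.* Put $X=[w]$. After removing the degenerate factor $X-2$, the equation takes either of the forms
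$$(2+W)(X^2-1)=(X+2)(X^2-2),\qquad(2-W)(X^2-1)=X(2+2X-X^2).$$
So no conjugate of $X$ lies in $(0,\sqrt2)$. If $w$ has order $n$, no integer in $(n/8,n/4)$ is prime to $n$. A power of $2$ excludes odd $n>3$. For even $n>8$, Bertrand's postulate gives $n\in\{5p,6p,7p\}$ with $p$ prime, and one of $p\pm2$ excludes $6p$ for $p\ge11$. Inspection leaves $n\in\{1,2,3,4,8,10,12,18,42\}$.

For $n\le8$ we get $X=2$, or $W=\pm2$, or no solution. For $n=12,42$, the nonunit $X^2-1$ would divide the unit $(X+2)(X^2-2)$. For $w=\zeta_{10}$ and $w=\zeta_{18}$ we get $W=[w^3]$ and $W=[-\omega\bar w]$, respectively. These are degenerate.

*Straight $R(3,5)$ with $U_4=2$.* Here $F_+=4H'-(b'+2)^2$ and $F_-=-(b'-2)^2$. The first case of (7) has $F<0$. In the others $H'\notin\mathbb Q(b')$, so a conjugate has $H'<0$ and $F<0$.

*The other straight cases.* Consider the exact relation on $x'$, with at most two minus signs. If it has two, or if it has one and $U_4=0$, then $x$ is balanced. If it has none, then $b'=0$, and $\{C'^2,S'^2\}$ is $\{6,10\}$, $\{3,5\pm2\sqrt5\}$ or $\{3,7\}$. So a conjugate has $C',S'<0$ and $F<0$. With one minus sign, there remain three classes for $R(3,5')$ and two for $R(3,7)$, up to sign and conjugation.

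*The twisted cases.* Up to sign and conjugation, there is one class for $R(3,5)$ with each singleton, four for $R(3,5')$, and two for $R(3,7)$.

Table 2 lists these thirteen classes, with $F_\pm$ for both signs of $C'$ and $S'$. By (6), $\tan^2(x_5/2)=-F_+/F_-$. Where this is solvable, $W$ lies in $\mathbb Q(\mu_{60})$ or $\mathbb Q(\mu_{84})$, so $x_5$ must be a multiple of $6$ or of $\pi/42$, respectively. Apart from $x_5=0$, only two values qualify. They have the certificates $(12,144,156,156,-48,-60)$ and $(30,138,162,162,-54,-78)$. ∎

## 6. The 4-line configurations

*Proof of Theorem 1.3.* In a regular quadruple the triangle inequality gives $|\theta_{12}-\theta_{34}|<\theta_{13}+\theta_{24}$. Negating $v_3$ and $v_4$ gives $|\theta_{12}-\theta_{34}|<360-\theta_{13}-\theta_{24}$. By symmetry, the three differences in Lemma 2.1 give the three largest $U_j$.

Negating one vector negates $U$ and swaps $C$ and $S$. So by Proposition 5.1 we may assume that $U$ is given by a row of Table 1. The differences are then the $\pm\delta_k$, and they are matched in some order with the sums, which are $\sigma_k$ or $360-\sigma_k$.

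Changing the sign of a difference negates $S$, and replacing a sum $s$ by $360-s$ negates $C$. Two changes of the same kind amount to relabelling and negating vectors. So the matching and $(C,S)$ determine the quadruple. In turn $U$ determines $(C,S)$, except in rows 2 and 15. There $S=-C$ and $U=-U$, so negating one vector exchanges the two possibilities. Hence each matching gives at most one quadruple, and different matchings give different quadruples.

Conversely, each row arose in Section 5 from an exact solution. Evaluating $C+S$ to two decimals confirms that Table 1 prescribes the right signs of $C$ and $S$. Thus the Gram determinant vanishes. The strict spherical triangle inequalities read
$$\sigma_1+\sigma_2+\sigma_3+D>360>\sigma_i+\sigma_j-\sigma_k-D,$$
for $\{i,j,k\}=\{1,2,3\}$ and $D=\pm\delta_1\pm\delta_2\pm\delta_3$ with an even number of minus signs. They do not depend on the matching, and they hold in every row. So the Gram matrix is positive semidefinite of rank $3$, with positive $3\times3$ principal minors. The last column of Table 1 counts the matchings. ∎

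We write $7_{321}$ for the quadruple from row 7 with $\delta$ in the order $(\delta_3,\delta_2,\delta_1)$, and so on. Row 0 gives the families
$$\mathcal A_t:\ \alpha=(90,90,180-2t,60,t,t),\qquad 30<t<90,$$
$$\mathcal B_t:\ \alpha=(150-t,30+t,120-t,120-t,t,t),\qquad30<t<60.$$

## 7. From 4 lines to $n$ lines

A *triangle* is a set of three non-coplanar lines. A configuration with no regular quadruple is a near-pencil. Indeed, given a triangle, each further line lies in one of its three planes, and lines in two different planes would produce a regular quadruple.

### 7.1. Root systems

The following argument is classical.

**Lemma 7.1.** *Suppose a configuration contains a regular quadruple, and a triangle whose Gram matrix is totally positive definite. Then it lies in $\mathrm B_3$ or $\mathrm H_3$.*

*Proof.* It suffices to treat finite configurations. The numbers $2\cos\theta_{ij}$ are integers of a totally real field $K$. So the reflections in the unit vectors preserve their $\mathcal O_K$-span. The triangle shows that the quadratic form on this lattice is totally definite. Hence the reflection group is finite. It is irreducible because of the regular quadruple, and $\mathrm A_3\subset\mathrm B_3$. ∎

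So $\mathrm B_3$ and $\mathrm H_3$ are maximal. Checking one $3\times3$ minor shows that the lemma applies to $r_{123}$ for $r\ne0,6$, and to $\mathcal A_t$ for $t=36,45,60,72$. Every other regular quadruple has an angle occurring in neither root system. Call these *non-root*. There are $44$ outside row 0.

Call a quadruple *symmetric* if two $\delta_k$ vanish, say $\delta_2=\delta_3=0$. A half-turn then permutes its lines as $(12)(34)$, and we call the angles $12$ and $34$ *axial*.

A triangle is determined by its three angles $\alpha_{ij}$, up to replacing two of them by their supplements. The triangles of $\mathcal A_t$ are $(90,60,t)$ and $(90,180-2t,t)$. Those of $\mathcal B_t$ are $(s,30+s,120-s)$ for $s=t,120-t$. Reading the other triangles from Table 1 and comparing them gives three facts about non-root quadruples.

1. No triangle is equilateral or has two right angles. Two triangles of one quadruple are congruent only if it is symmetric and the half-turn exchanges them.

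2. Distinct quadruples share a triangle only if they are adjacent in the path
$$9_{321},\ 11_{321},\ 7_{132},\ 16_{321},\ 10_{132},$$
or form one of the pairs
$$\{9_{132},13_{132}\},\ \{10_{213},14_{321}\},\ \{13_{213},14_{132}\},\ \{13_{312},14_{231}\},$$
$$\{8_{213},7_{321}\},\ \{8_{321},15_{321}\},\ \{\mathcal B_{36},15_{132}\},\ \{\mathcal B_{48},15_{213}\}.$$

3. In a symmetric quadruple, the base of an isosceles triangle never equals an axial angle, even up to supplement. The quadruple $7_{321}$ has no isosceles triangle. In $15_{321}$, $15_{132}$ and $15_{213}$, the two isosceles triangles have a common base, and neither occurs in another quadruple.

**Lemma 7.2.** *A five-line configuration with at most one coplanar triple lies in $\mathrm B_3$ or $\mathrm H_3$.*

*Proof.* Suppose not. By Lemma 7.1, all its regular quadruples are non-root. Label the lines so that $1245$, $1345$, $2345$ are regular. These share triangles pairwise. The graph in fact 2 has no cycle, so two of them are congruent, say $Q=1245$ and $1345$.

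By fact 1, some rotation preserves the triangle $145$ and sends line $2$ to line $3$. Again by fact 1, it is an involution exchanging two lines $p,q$ of that triangle. So $145$ is isosceles with base $pq$.

The quadruple $Q^*=pq23$ is regular, since coplanarity of $p23$ would imply that of $q23$. Its triangles $pq2$ and $pq3$ are congruent. So $Q^*$ is symmetric and $pq$ is axial. It shares the triangle $pq2$ with $Q$. Thus $Q$ is congruent to $Q^*$, or they form one of the last four pairs in fact 2. Each possibility contradicts fact 3. ∎

### 7.2. Diagonals

The three *diagonals* of a regular quadruple are the lines $\langle v_i,v_j\rangle\cap\langle v_k,v_l\rangle$. By Lemma 7.2, only diagonals can be added to a non-root quadruple. Call a diagonal *rational* if it makes rational angles with the four lines.

In a row of Table 1, exchange $\sigma_l$ with $\delta_k$ to get triples $\sigma^*,\delta^*$. Put
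$$q_{lk}=4\Big(\prod\cos\tfrac{\sigma^*_j}2+\prod\cos\tfrac{\delta^*_j}2\Big)+4i\Big(\prod\sin\tfrac{\sigma^*_j}2-\prod\sin\tfrac{\delta^*_j}2\Big),\qquad\psi_{lk}=\arg q_{lk}.$$

**Lemma 7.3.** *Match $\sigma_k$ with $\delta_{\tau(k)}$, and let $\{k,m,n\}=\{1,2,3\}$. The diagonal belonging to the $k$th pair of opposite angles is rational if and only if $\psi_{m,\tau(n)}$ and $\psi_{n,\tau(m)}$ are rational.*

*Proof.* Take $k=1$ and $\tau=1$. Let the unit vector $u$ span the diagonal. Write $v_j=u\cos a_j+e\sin a_j$ for $j=1,2$, and likewise with $e'$ for $j=3,4$. Here $e,e'$ are unit vectors perpendicular to $u$, with $a_2-a_1=\theta_{12}$ and $a_4-a_3=\theta_{34}$. The bilinear products
$$(v_1-e^{i\theta_{12}}v_2)\cdot(v_3-e^{\pm i\theta_{34}}v_4)$$
are nonzero real multiples of $e^{i(a_2\pm a_4)}$. Expanded in the $\cos\theta_{ij}$, they equal $q_{32}/2$ and $q_{23}/2$ up to roots of unity. ∎

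*Proof of Theorem 1.1(a).* In rows 1–16, $q_{lk}/\bar q_{lk}$ lies in $\mathbb Q(\mu_N)$, where $N=24$ for rows 1 and 2, $N=42$ for row 6, and $N=60$ otherwise. A rational $\psi_{lk}$ is therefore a multiple of $180/N$. In Table 3 only the bold entries qualify.

In the other direction, $q_{lk}$ is an algebraic integer, and $|q_{lk}|=|\sum\cos\delta_j^*-\sum\cos\sigma_j^*|$ by Lemma 2.2(b). When this is a unit, Kronecker's theorem shows that $\psi_{lk}$ is rational. For the starred entries it is a power of the golden ratio.

In a symmetric row, $q_{lk}$ is real when two $\delta_j$ vanish and $k$ is one of their indices. So the axis of the half-turn is a rational diagonal. The other two diagonals are preserved by the half-turn, and hence are perpendicular to the axis.

In row 0 with $a>0$ we have $\psi_{33}=3a/2$, while $q_{13},q_{23}=-i(1+2i\sin(30\pm a/2))^2$. The last two have irrational argument. Otherwise $2\sin(30\pm a/2)=\tan\chi$ with $\chi$ rational. All conjugates of $\tan\chi$ then lie in $[-2,2]$, so $e^{2i\chi}$ has order $1,3,4,6$ or $10$. Integrality leaves $\tan\chi\in\{0,1,\sqrt3\}$, which is impossible for $0<a<60$.

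Lemma 7.3 now sorts the non-root quadruples.

- Exactly two diagonals are rational for $\mathcal A_t$, $3_{213}$ and $5_{132}$. They are perpendicular, so each gives a six-line configuration.
- At most two are rational for $9_{213}$ and $10_{321}$.
- Exactly one is rational for $\mathcal B_t$, for $3_{132}$, $5_{213}$, $7_{321}$, $8_{213}$, $8_{321}$, $13_{213}$, $14_{132}$, and for the three quadruples of row 6. Each gives a five-line configuration with a single regular quadruple.
- None is rational for the remaining $30$.

Each six-line configuration contains two more regular quadruples, and each of these has a right angle and two rational diagonals. Now $\mathcal A_t$ has a right angle, while $3_{213}$ and $5_{132}$ have none. So these two give distinct configurations outside the family of $\mathcal A_t$. One must contain $9_{213}$ and the other $10_{321}$. All these configurations are maximal by Lemma 7.2. ∎

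### 7.3. Near-pencils

We use the following results of Poonen and Rubinstein [PR, Theorem 4.4 and §6].

- The arcs cut out by three chords with endpoints in $\mu$ that meet inside the disc form finitely many linearly parametrized families and finitely many sporadic solutions.
- Let $a_k(n)$ count the interior points of a regular $n$-gon, other than the centre, lying on exactly $k$ diagonals. Then $a_k(n)=0$ for $k\ge8$. If $60\mid n$, then $a_6(n)=0$ and $a_7(n)=5n$.

*Proof of Theorem 1.1(b).* Place the coplanar lines horizontally, as $\mathbb Re^{i\alpha}$ with $\alpha$ rational. Let a unit vector on the remaining line project to $p$. Its angle $\theta$ with $e^{i\alpha}$ satisfies $\cos\theta=\operatorname{Re}(pe^{-i\alpha})$. So the chord through $p$ perpendicular to $e^{i\alpha}$ has endpoints $e^{i(\alpha\pm\theta)}$. This identifies the near-pencils with the subsets of the $\mathcal N_p$.

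Let $p\ne0$. Any finitely many chords with endpoints in $\mu$ are diagonals of one $n$-gon with $60\mid n$. So at most seven pass through $p$, and never exactly six. Every three of them satisfy one of finitely many systems of linear conditions, which gives finitely many families.

There are at most five classes of points on seven chords, and five distinct ones occur. In each of the following lists of pairs $(\alpha,\beta)$, the ratio $r=\sin\beta/\sin\alpha$ is constant:
$$(30,12),(48,18),(78,24);\qquad(12,6),(54,24),(84,30);\qquad(30,18),(54,30),(72,36);$$
$$(18,12),(48,30),(84,42);\qquad(30,24),(66,48),(84,54).$$
The five values of $r$ differ. For each, $\mathcal N_{ir}$ contains the horizontal lines at angles $0$ and $\pm\alpha$. These five configurations and $\mathcal N_0$ are maximal, because no configuration in (a) has six coplanar lines. ∎

## 8. Tables

**Table 1.** The regular quadruples. In row 0, $a$ is rational and $0\le a<60$.

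| row | $\sigma$ | $\delta$ | matchings |
|---|---|---|---|
| 0 | $120-a,\ 120+a,\ 180$ | $0,0,a$ | |
| 1 | 105, 105, 210 | 15, 15, 30 | 2 |
| 2 | 135, 150, 150 | 45, 30, 30 | 2 |
| 3 | 72, 96, 240 | 0, 24, 0 | 3 |
| 4 | 72, 120, 216 | 0, 0, 0 | 1 |
| 5 | 120, 168, 144 | 0, 48, 0 | 3 |
| 6 | 720/7, 120, 1440/7 | 360/7, 0, 0 | 3 |
| 7 | 108, 150, 180 | 36, 30, 60 | 6 |
| 8 | 144, 120, 180 | 72, 0, 0 | 3 |
| 9 | 72, 132, 210 | 0, 12, 30 | 6 |
| 10 | 96, 150, 180 | 24, 30, 36 | 6 |
| 11 | 96, 96, 234 | 24, 24, 54 | 2 |
| 12 | 108, 108, 210 | 36, 36, 30 | 2 |
| 13 | 108, 120, 198 | 36, 0, 18 | 6 |
| 14 | 126, 144, 180 | 54, 72, 60 | 6 |
| 15 | 126, 150, 162 | 54, 30, 18 | 6 |
| 16 | 132, 132, 162 | 12, 12, −18 | 2 |

**Table 2.** The thirteen classes in Step 5. In the last four lines, angles are in units of $\pi/42$.

| block | $x'$ | $F_+$ | $F_-$ | $x_5$ |
|---|---|---|---|---|
| twisted $R(3,5)$ | 30, 126, 162, 0 | −1.22, −5.61 | −0.80 | none |
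| | 18, 54, 150, 90 | −1.99, −12.30 | −0.21, −3.31 | none |
| straight $R(3,5')$ | 24, 72, 96, 120 | 0, −16.94 | −1.01, −6.04 | 0 |
| | 24, 60, 96, 108 | 0.0434, −21.28 | −0.618, −4.618 | 11.07, 29.68 |
| | 12, 48, 60, 144 | −2.745, −18.306 | 0.827, −0.467 | 122.5, 156 |
| twisted $R(3,5')$ | 30, 54, 42, 78 | −0.0393, −40.00 | 0.0660, −1.63 | 75.3, 175.3 |
| | 30, 54, 42, 102 | −0.3498, −32.71 | 0.4290, −1.67 | 84.16, 166.9 |
| | 30, 54, 138, 78 | −1.466, −16.806 | 0.4216, −4.00 | 123.6, 162 |
| | 30, 54, 138, 102 | −0.67, −13.09 | −0.13, −5.59 | none |
| straight $R(3,7)$ | 28, 12, 24, 36 | 0, −4 | −0.83, −19.17 | 0 |
| | 14, 30, 24, 36 | 0.1012, −3.24 | −0.555, −22.53 | 1.79, 10.79 |
| twisted $R(3,7)$ | 35, 3, 9, 27 | −0.90, −9.17 | −0.41, −2.35 | none |
| | 7, 3, 33, 27 | −0.49, −11.29 | −0.15, −1.63 | none |

**Table 3.** The angles $\psi_{lk}$ needed in Section 7.2. Full matrices are listed by rows.

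| row | entries | values |
|---|---|---|
| 1, 11, 12, 16 | $\psi_{11}$ | 9.74, 13.28, 24.09, 13.28, respectively |
| 2 | $\psi_{11},\psi_{12},\psi_{21}$ | 35.17, 20.26, 39.74 |
| 3 | $\psi_{l2}$ | 15.52, 21.16, **72**\* |
| 5 | $\psi_{l2}$ | **36**\*, 53.74, 44.48 |
| 6 | $\psi_{l1}$ | 35.00, 41.41, 78.77 |
| 8 | $\psi_{l1}$ | 58.74, 48.19, 75.52 |
| 7 | all | 21.51, 14.48, 37.76; **30**\*, 15.76, **54**; 37.76, **18**\*, 67.02 |
| 9 | all | −1.36, 7.76, **18**; −7.76, 17.82, **36**; **−18**, **36**, 66.49 |
| 10 | all | 12.95, **18**, 22.24; **18**, 28.42, **36**; 22.24, **36**, 45.57 |
| 13 | all | 27.57, −4.72, 15.52; 31.28, −6.32, **18**\*; **60**\*, **−18**, 37.76 |
| 14 | all | 28.11, 45.52, **36**\*; **30**\*, 52.24, 40.72; **36**, 67.28, 52.24 |
| 15 | all | 40.24, 22.72, 5.91; 49.28, 28.24, 4.72; 54.09, 31.28, 4.24 |
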